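\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Irr}{\mathbf{Irr}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A short proof of decidability for Sturmian words}
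\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hieronymi, Ma, Oei, Schaeffer, Schulz
and Shallit that Presburger arithmetic with a Sturmian word has a decidable
theory, uniformly in the word. The proof also covers their stronger results
about the structures $(\R,<,+,\Z,\alpha\Z)$. We code real numbers by redundant
digit sequences and show, by one estimate on carries, that an automaton can test
for membership in $\Z$ and in $\alpha\Z$. Addition and order then come for free,
because $\Z\cap\alpha\Z=\{0\}$.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to decide the theory of an expansion of Presburger arithmetic is
to find a numeration system in which automata recognize all of its basic
relations. The method goes back to B\"uchi; see Bruy\`ere et al.~\cite{BHMV}.
Hieronymi and Terry \cite{HT} applied it to the Ostrowski numeration system of a
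quadratic irrational, and Hieronymi \cite{H} extended it from the natural
numbers to the real line. Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit
\cite{HMOSSS} then treated all irrational numbers at once. In this paper we give
a simpler proof of their three main theorems, which we now state.

Put $\Irr:=(0,1)\setminus\Q$. For $\alpha\in\Irr$ and $\rho\in\R$, the
\textbf{Sturmian word} of slope $\alpha$ and intercept $\rho$ is given by
\[
c_{\alpha,\rho}(n):=\lfloor\alpha(n+1)+\rho\rfloor-\lfloor\alpha n+\rho\rfloor .
\]
Write $\cN_{\alpha,\rho}:=(\N,<,+,0,1,c_{\alpha,\rho})$. Let $\cK_{\rm sturmian}$
be the class of all these structures, and $\cK_{\rm char}$ the subclass with
$\rho=0$. The set of first-order sentences true throughout a class is denoted by
$\FO(\cdot)$.

\begin{thmA}
Both $\FO(\cK_{\rm sturmian})$ and $\FO(\cK_{\rm char})$ are decidable.
\end{thmA}

This is a consequence of a result about the real line. Let
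$\cR_\alpha:=(\R,<,+,\Z,\alpha\Z)$, let $\cL$ be the common signature of these
structures, and let $\cK:=\{\cR_\alpha:\alpha\in\Irr\}$.

\begin{thmB}
$\FO(\cK)$ is decidable.
\end{thmB}

One can also reason about the set of slopes at which a sentence holds. For an
$\cL$-sentence $\varphi$ put
$M_\varphi:=\{\alpha\in\Irr:\cR_\alpha\models\varphi\}$. Let $\cM$ be the
expansion of $(\Irr,<)$ by a predicate for every $M_\varphi$ and a constant for
every quadratic irrational in $\Irr$.

\begin{thmC}
$\FO(\cM)$ is decidable.
\end{thmC}

We recall from \cite{HMOSSS} why Theorem B implies Theorem A. The map
$n\mapsto\alpha n$ is an isomorphism from $\cN_{\alpha,\rho}$ to
$(\alpha\N,<,+,0,\alpha,f)$, where $f(t)=\alpha$ if the interval
$(t+\rho,\,t+\rho+\alpha]$ contains an integer, and $f(t)=0$ otherwise. Since
$\alpha$ is the least positive element of $\alpha\Z$, this structure is defined
in $\cR_\alpha$ by fixed formulas with the parameter $\rho$. So from a sentence
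$\varphi$ we can compute an $\cL$-formula $\psi(v)$ such that
$\cN_{\alpha,\rho}\models\varphi$ if and only if $\cR_\alpha\models\psi(\rho)$.
Now apply Theorem B to $\forall v\,\psi(v)$ and to $\psi(0)$.

The proof in \cite{HMOSSS} starts from the automaton of Baranwal, Schaeffer and
Shallit \cite{BSS} that adds natural numbers in Ostrowski normal form. It
transfers this adder to a binary encoding, passes to a limit to obtain addition
modulo $1$, builds a copy of $\N$ inside the resulting structure, and glues the
pieces together to get the real line. Theorem C needs a further construction to
deal with padding in the encoding. Schmitthenner \cite{Sch} found a smaller
adder (see \cite[Section 4]{HMOSSS}). Schaeffer, Shallit and Zorcic \cite{SSZ}
gave a simple proof of decidability for Beatty sequences, but it is restricted to
quadratic slopes and takes the adder as given.

Our proof has none of these steps. It rests on three choices.
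\begin{enumerate}
\item We use no normal forms. A real number has many codes, and codes are added
digit by digit.
\item We construct automata only for the two predicates $\Z$ and $\alpha\Z$. Both
come from the same ten-line argument, Lemma \ref{lem:carry}. Then $r+s=t$ holds
if and only if $r+s-t$ lies in both groups, and $r\geq0$ holds if and only if $r$
has a code without negative digits.
\item Our automata read whole integers as letters. The slope is then represented
by its continued fraction itself, and there is nothing to pad or align.
\end{enumerate}
For Theorems A--C we quote only Presburger's theorem, B\"uchi's complementation
theorem, and textbook facts about continued fractions. In Section
\ref{sec:binary}, which is not needed for these theorems, we also recover the
statements of \cite{HMOSSS} that refer to the binary encoding.

Several ingredients are borrowed. The digit weights are Ostrowski's \cite{Ost},
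and their use for $\cR_\alpha$, including the congruence \eqref{eq:cong}, is due
to Hieronymi \cite{H}. Redundant signed digits go back to Avizienis \cite{Av}.
An automaton that stores two consecutive carries and checks a linear equation in
the current partial quotient appears in \cite{BSS}. Our bound on the carries is
modelled on the argument with Galois conjugates for Pisot bases; see Frougny
\cite{Fr}. Automata with definable transitions were studied on finite words by
B\`es \cite{Bes}, as a case of the Feferman--Vaught method \cite{FV}, and Lemma
\ref{lem:closure} is the routine analogue for infinite words. Our contribution is
the route through (1) and (2), and the short argument that results.

\section{Preliminaries}

Sequences are indexed by $k\geq1$ unless a term of index $0$ is specified, and
are added termwise. We identify an $n$-tuple of integer sequences with an
infinite word over the alphabet $\Z^n$.

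\subsection{Automata that read integers}

Recall that a \textbf{B\"uchi automaton} is a nondeterministic finite automaton
over a finite alphabet that accepts an infinite word if some run on it from an
initial state visits accepting states infinitely often. The sets of words
accepted by such automata are called \textbf{$\omega$-regular}.

\begin{fact}[B\"uchi \cite{Bu}]\label{fact:buchi}
From a B\"uchi automaton one can compute a B\"uchi automaton accepting the
complementary set of infinite words.
\end{fact}

Fix an expansion $\cZ$ of $(\Z,<,+,0,1)$ whose theory is decidable. By
Presburger's theorem \cite{Pr} we may take $\cZ=(\Z,<,+,0,1)$, and this choice
suffices for Theorems A--C. In this subsection ``definable'' refers to $\cZ$.

\begin{defi}
A \textbf{$\cZ$-automaton} over $\Z^n$ consists of a finite set $Q$ of states,
sets $I,F\subseteq Q$ of initial and accepting states, and for all $s,t\in Q$ a
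definable set $\Delta(s,t)\subseteq\Z^n$, called a \textbf{label} and given by a
formula. It \textbf{accepts} $z_1z_2\cdots$ if there are states
$s_0\in I,s_1,s_2,\dots$ such that $z_k\in\Delta(s_{k-1},s_k)$ for all $k\geq1$
and $s_k\in F$ for infinitely many $k$. A subset of $(\Z^n)^\omega$ is
\textbf{regular} if it is the set of words accepted by a $\cZ$-automaton.
\end{defi}

\begin{lem}\label{lem:closure}
Regular sets are effectively closed under Boolean operations, and under images
and preimages by definable maps $\Z^m\to\Z^n$ applied letter by letter.
Emptiness of a regular set is decidable.
\end{lem}

\begin{proof}
For a union, take the disjoint union of the automata. For an image or preimage,
replace each label by its image or preimage. To test emptiness, use the theory of
$\cZ$ to discard the empty labels, and look for a cycle through an accepting
state that is reachable from an initial state.

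It remains to complement a $\cZ$-automaton $\cA$. Put
$\tau(z):=\{(s,t):z\in\Delta(s,t)\}$. This maps $\Z^n$ to the finite alphabet of
subsets of $Q\times Q$, and its fibers are definable. Let $\cB$ be the B\"uchi
automaton with the same $Q,I,F$ that can move from $s$ to $t$ on the letter
$\sigma$ exactly when $(s,t)\in\sigma$. Then $\cA$ accepts $z_1z_2\cdots$ if and
only if $\cB$ accepts $\tau(z_1)\tau(z_2)\cdots$. Complement $\cB$ by Fact
\ref{fact:buchi}. In the result, label each pair of states by the union of the
fibers $\tau^{-1}(\sigma)$ over the letters $\sigma$ leading from the first to
the second.
\end{proof}

In particular, we may project, add dummy variables, and substitute linear
combinations of sequences for variables. We also use the following regular
conditions. One state suffices to require that every letter lie in a given
definable set. Two states suffice to require that a sequence be eventually zero,
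or that two sequences satisfy $e'_k=(-1)^ke_k$ for all $k$. By adding a new
initial state, we can require that a word lie in a given regular set after its
first letter is deleted.

\subsection{Continued fractions}

Let $\alpha\in\Irr$. The Euclidean algorithm, started at $\theta_0:=1$ and
$\theta_1:=\alpha$, yields integers $a_k\geq1$ and remainders
$\theta_0>\theta_1>\theta_2>\dots>0$ with
$\theta_{k-1}=a_k\theta_k+\theta_{k+1}$. Since $\theta_{k-1}>2\theta_{k+1}$, the
remainders tend to $0$. We have $\alpha=[0;a_1,a_2,\dots]$, and we write
$a(\alpha):=a_1a_2\cdots$.

\begin{fact}[see {\cite[Chapter X]{HW}}]\label{fact:cf}
The map $\alpha\mapsto a(\alpha)$ is a bijection from $\Irr$ to
$(\N_{>0})^\omega$. If $a=a(\alpha)$ and $a'=a(\alpha')$ first differ at $k$,
then $\alpha<\alpha'$ if and only if $(-1)^ka_k<(-1)^ka'_k$. The sequence
$a(\alpha)$ is eventually periodic if and only if $\alpha$ is quadratic.
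\end{fact}

Set $q_0:=0$, $q_1:=1$ and $q_{k+1}:=a_kq_k+q_{k-1}$. These are the denominators
of the convergents, with the usual index shifted by one. They are nondecreasing
and tend to infinity. The sequences $y_k=\theta_k$ and $y_k=(-1)^kq_k$ both solve
\begin{equation}\label{eq:rec}
a_ky_k=y_{k-1}-y_{k+1}\qquad(k\geq1).
\end{equation}
Hence so does $\theta_k+(-1)^kq_k\alpha$. As this sequence starts with $1,0$, all
its terms are integers. Thus
\begin{equation}\label{eq:cong}
q_k\alpha\equiv-(-1)^k\theta_k\pmod{\Z}.
\end{equation}
By telescoping, we have for all $n\geq0$
\begin{equation}\label{eq:sums}
\sum_{k>n}a_k\theta_k=\theta_n+\theta_{n+1}\leq2\theta_n,
\qquad
\sum_{k=1}^na_kq_k=q_n+q_{n+1}-1\leq2q_{n+1}.
\end{equation}

\section{Redundant encoding of real numbers}

From now on $a_k$, $\theta_k$ and $q_k$ always belong to the number
$\alpha\in\Irr$ under discussion, and $C$ is a positive integer.

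\begin{defi}
An integer sequence $d$ is \textbf{$C$-bounded} if $|d_k|\leq Ca_k$ for all $k$.
A \textbf{$C$-code} for $\alpha$ is a pair $x=(e,d)$ of $C$-bounded sequences
such that $e$ is eventually zero. Its \textbf{value} is
\[
[x]_\alpha:=\alpha\sum_{k\geq1}e_kq_k+\sum_{k\geq1}d_k\theta_k .
\]
A \textbf{code} is a $1$-code. It is \textbf{nonnegative} if all $e_k$ and $d_k$
are nonnegative.
\end{defi}

The series converges absolutely by \eqref{eq:sums}, and the value is additive in
$x$. The set of all $(a(\alpha),x)$ such that $x$ is a $C$-code for $\alpha$ is
regular, and so is the corresponding set for nonnegative codes.

\begin{lem}\label{lem:greedy}
The values of the nonnegative codes are exactly the real numbers $r\geq0$.
Consequently every real number is the value of a code.
\end{lem}

\begin{proof}
Nonnegative codes have nonnegative values. Given $r\geq0$, choose $n\geq1$ with
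$r<\alpha q_{n+1}$. Run through the weights
\[
\alpha q_n,\ \dots,\ \alpha q_2,\ \alpha q_1=\theta_1,\ \theta_2,\ \theta_3,\ \dots
\]
and subtract from $r$, at each step, the largest multiple of the current weight
that leaves a nonnegative remainder. Call the multipliers
$e_n,\dots,e_1,d_2,d_3,\dots$, and let all other digits be $0$. Before the step
$\alpha q_k$ the remainder is less than $\alpha q_{k+1}\leq(a_k+1)\alpha q_k$, so
$e_k\leq a_k$. Before the step $\theta_k$, where $k\geq2$, it is less than
$\theta_{k-1}<(a_k+1)\theta_k$, so $d_k\leq a_k$. The remainders tend to $0$, and
hence $[(e,d)]_\alpha=r$. Negating all digits gives a code with value $-r$.
\end{proof}

\section{Recognizing the two subgroups}

The following theorem is the only place where arithmetic has to be done by an
automaton.

\begin{thm}\label{thm:groups}
For every $C$, the following sets are regular:
\begin{gather*}
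\{(a(\alpha),x):\alpha\in\Irr,\ x\text{ is a $C$-code for }\alpha,\
[x]_\alpha\in\Z\},\\
\{(a(\alpha),x):\alpha\in\Irr,\ x\text{ is a $C$-code for }\alpha,\
[x]_\alpha\in\alpha\Z\}.
\end{gather*}
\end{thm}

The point is that the carries are bounded independently of $\alpha$, although the
digits are not.

\begin{lem}\label{lem:carry}
Let $d$ be $C$-bounded. Then $\sum_{k\geq1}d_k\theta_k\in\Z$ if and only if there
are integers $c_0=0,c_1,c_2,\dots$, all of absolute value at most $4C$, such that
\begin{equation}\label{eq:carry}
d_k=a_kc_k+c_{k-1}-c_{k+1}\qquad(k\geq1).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $c_0=0$ and that \eqref{eq:carry} holds. For every solution $y$ of
\eqref{eq:rec},
\[
d_ky_k=(c_ky_{k-1}+c_{k-1}y_k)-(c_{k+1}y_k+c_ky_{k+1}).
\]
Summing over $k=1,\dots,n$ for our two solutions gives
\begin{align}
U_n&:=c_{n+1}\theta_n+c_n\theta_{n+1}=c_1-\sum_{k=1}^nd_k\theta_k,\label{eq:U}\\
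W_n&:=c_{n+1}q_n-c_nq_{n+1}=(-1)^{n+1}\sum_{k=1}^n(-1)^kd_kq_k.\label{eq:W}
\end{align}
If the $c_k$ are bounded integers, then $U_n\to0$, and so
$\sum_kd_k\theta_k=c_1\in\Z$.

Conversely, suppose the sum is an integer. Call it $c_1$, put $c_0:=0$, and
define integers $c_2,c_3,\dots$ by \eqref{eq:carry}. Then
$U_n=\sum_{k>n}d_k\theta_k$ by \eqref{eq:U}. So \eqref{eq:sums} and \eqref{eq:W}
give $|U_n|\leq2C\theta_n$ and $|W_n|\leq2Cq_{n+1}$. Eliminating $c_{n+1}$, we
get
\[
|c_n|\,\theta_nq_{n+1}
\leq|c_n|\,(\theta_nq_{n+1}+\theta_{n+1}q_n)
=|q_nU_n-\theta_nW_n|
\leq4C\,\theta_nq_{n+1}.
\]
Thus $|c_n|\leq4C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Consider the $\cZ$-automaton whose states are the pairs
$(u,v)\in\{-4C,\dots,4C\}^2$. All states are accepting, and those with $u=0$ are
initial. The label from $(u,v)$ to $(v,w)$ is
\[
\{(b,\delta)\in\Z^2:b\geq1,\ |\delta|\leq Cb,\ \delta=vb+u-w\},
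\]
and all other labels are empty. The labels are definable because $C,u,v,w$ are
constants. A run on $(a,d)$ is a sequence of states $(c_k,c_{k+1})$ with $c$ as
in Lemma \ref{lem:carry}. Hence the automaton accepts exactly
\[
S_C:=\Big\{(a(\alpha),d):\alpha\in\Irr,\ d\text{ is $C$-bounded},\
\sum_{k\geq1}d_k\theta_k\in\Z\Big\}.
\]

Now let $x=(e,d)$ be a $C$-code, and put $e'_k:=(-1)^ke_k$. By \eqref{eq:cong},
\[
[x]_\alpha\equiv\sum_{k\geq1}(d_k-e'_k)\theta_k\pmod{\Z}.
\]
So $[x]_\alpha\in\Z$ if and only if $(a(\alpha),d-e')\in S_{2C}$. Next, since
$\theta_1=\alpha$,
\[
[x]_\alpha\equiv\alpha\sum_{k\geq1}d_{k+1}\frac{\theta_{k+1}}{\theta_1}
\pmod{\alpha\Z}.
\]
The numbers $\theta_{k+1}/\theta_1$ are the remainders of the Euclidean algorithm
for $\theta_2/\theta_1=[0;a_2,a_3,\dots]$. So $[x]_\alpha\in\alpha\Z$ if and only
if $(a_2a_3\cdots,\,d_2d_3\cdots)\in S_C$. Both conditions are regular by Lemma
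\ref{lem:closure} and the examples following it.
\end{proof}

\section{The uniform regularity of $\cR_\alpha$}

Let $D_n$ be the regular set of all $(a(\alpha),x_1,\dots,x_n)$ such that
$\alpha\in\Irr$ and $x_1,\dots,x_n$ are codes for $\alpha$.

\begin{thm}\label{thm:main}
From an $\cL$-formula $\varphi(v_1,\dots,v_n)$ one can compute a $\cZ$-automaton
accepting
\[
X_\varphi:=\{(a(\alpha),x_1,\dots,x_n)\in D_n:
\cR_\alpha\models\varphi([x_1]_\alpha,\dots,[x_n]_\alpha)\}.
\]
\end{thm}

\begin{proof}
We may assume that $\varphi$ is built using $\neg$, $\wedge$ and $\exists$ from
formulas of the forms $v_i\in\Z$, $v_i\in\alpha\Z$, $v_i+v_j=v_\ell$ and
$v_i\leq v_j$. Theorem \ref{thm:groups} covers the first two. If $x,y,z$ are
codes, then $x+y-z$ is a $3$-code, and since $\alpha$ is irrational,
\[
[x]_\alpha+[y]_\alpha=[z]_\alpha
\iff[x+y-z]_\alpha\in\Z\ \text{ and }\ [x+y-z]_\alpha\in\alpha\Z .
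\]
So Theorem \ref{thm:groups} covers addition as well. By Lemma \ref{lem:greedy},
\[
[x]_\alpha\leq[z]_\alpha
\iff[x]_\alpha+[y]_\alpha=[z]_\alpha\ \text{ for some nonnegative code }y,
\]
which covers the order. Conjunction corresponds to intersection, and negation to
complementation within $D_n$. Existential quantification corresponds to
projection, because every real number has a code. Lemma \ref{lem:closure}
completes the induction.
\end{proof}

\section{Decidability results}

\subsection{The main theorems}

For a sentence $\varphi$ we have $X_\varphi=\{a(\alpha):\alpha\in M_\varphi\}$.

\begin{proof}[Proof of Theorem B]
A sentence $\varphi$ belongs to $\FO(\cK)$ if and only if $X_{\neg\varphi}$ is
empty. This is decidable by Theorem \ref{thm:main} and Lemma \ref{lem:closure}.
\end{proof}

As explained in the introduction, Theorem A follows. For Theorem C, call a subset
of $\Irr^n$ \textbf{regular} if its image under the coordinatewise map
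$\alpha\mapsto a(\alpha)$ is regular.

\begin{thm}\label{thm:slopes}
The theory of $\cM$ is decidable, and it remains so when $\cM$ is expanded by
finitely many regular relations.
\end{thm}

\begin{proof}
Identify $\Irr$ with the regular set $(\N_{>0})^\omega$, and replace the
constants by singleton predicates. We claim that an automaton can be computed for
each basic relation. Equality is a letterwise condition, and $M_\varphi$ is
covered by Theorem \ref{thm:main}. By Fact \ref{fact:cf}, the order is accepted
by an automaton that tracks the parity of the position until the two sequences
first differ, and then compares the two letters. A quadratic irrational has an
eventually periodic expansion, which we can compute by exact arithmetic, stopping
when the ratio $\theta_{k+1}/\theta_k$ repeats. Its singleton is accepted by an
automaton consisting of a path followed by a cycle.

By Lemma \ref{lem:closure} we can now compute an automaton for the set defined by
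any formula. To decide a sentence, regard it as a formula with one dummy variable
and test for emptiness.
\end{proof}

This proves Theorem C.

\subsection{Binary encodings}\label{sec:binary}

Three further theorems of \cite{HMOSSS} are stated in terms of a particular
encoding. We show that they follow from the above.

A finite word $u$ over $\{0,1\}^n$ represents a tuple in $\N^n$ in binary, least
significant digit first, with trailing zeros allowed. A \textbf{$\#$-binary
coding} of $z_1z_2\cdots\in(\N^n)^\omega$ is a word $\#u_1\#u_2\cdots$ in which
$u_k$ represents $z_k$. Here $\#$ stands for the letter $(\#,\dots,\#)$. In this
subsection $\cZ$ is the expansion of $(\Z,<,+,0,1)$ by the relation ``$m>0$ and
$p$ is the largest power of $2$ dividing $m$''.

\begin{fact}[B\"uchi--Bruy\`ere, see \cite{BHMV}]\label{fact:BB}
The theory of $\cZ$ is decidable. The words representing elements of a definable
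subset of $\N^n$ form a language accepted by a finite automaton. Conversely, the
tuples represented by the words of any such language form a definable set. Both
translations are effective.
\end{fact}

\begin{lem}\label{lem:binary}
A set $X\subseteq(\N^n)^\omega$ is regular if and only if the set of all
$\#$-binary codings of its elements is $\omega$-regular. Both directions are
effective.
\end{lem}

\begin{proof}
Given a $\cZ$-automaton for $X$, replace each label $\Delta(s,t)$ by a finite
automaton that leads from $s$ to $t$ on the words $\#u$ such that $u$ represents
an element of $\Delta(s,t)$. The new intermediate states are neither initial nor
accepting.

Conversely, let $\cB$ be a B\"uchi automaton for the codings, with states $Q$ and
initial states $I$. Take states $Q\times\{0,1\}$, initial states $I\times\{0\}$
and accepting states $Q\times\{1\}$. The label from $(s,i)$ to $(t,j)$ consists
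of the tuples represented by words $u$ such that $\cB$ can go from $s$ to $t$ on
$\#u$, visiting an accepting state if $j=1$. It is definable by Fact
\ref{fact:BB}. This $\cZ$-automaton accepts a sequence exactly when $\cB$ accepts
one of its codings.
\end{proof}

Thus the regular subsets of $\Irr^n$ are exactly the sets that \cite{HMOSSS}
calls recognizable modulo $\sim_\#$. Theorem \ref{thm:slopes} therefore contains
\cite[Theorem 6.5]{HMOSSS}, which permits such sets as predicates. Likewise, the
codings of the elements of $M_\varphi$ form an $\omega$-regular set, which is
\cite[Theorem 6.1]{HMOSSS}. The third statement asks for unique representatives.

\begin{cor}[{\cite[Theorem 5.1]{HMOSSS}}]
For each $\#$-binary coding $v$ of a sequence $a(\alpha)$ there is a structure
$\mathcal D_v\simeq\cR_\alpha$, whose elements are infinite words over a fixed
finite alphabet, such that the domain and relations of $\mathcal D_v$ are
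$\omega$-regular jointly with $v$.
\end{cor}

\begin{proof}
The nonnegative codes $(e,d)$ of a number $r\geq0$ form a nonempty compact set in
the product topology. Indeed, only finitely many $e$ can occur since
$q_k\to\infty$, and the value depends continuously on
$d\in\prod_k\{0,\dots,a_k\}$. So there is a least such code $x(r)$ in the
lexicographic order of $(\N^2)^\omega$. Represent $r\geq0$ by $(0^\omega,x(r))$
and $r<0$ by $(1^\omega,x(-r))$. The lexicographic order is regular. So by
Theorem \ref{thm:main} and Lemma \ref{lem:closure}, the set of representatives
and the relations of $\cR_\alpha$ on it are regular jointly with $a(\alpha)$. The
$k$-th entries of a representative lie in $\{0,\dots,a_k\}$. Hence it has exactly
one coding with the symbols $\#$ in the same positions as in $v$. Let
$\mathcal D_v$ consist of these codings, and apply Lemma \ref{lem:binary}.
\end{proof}

\section{Conclusion and Outlook}

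\subsection{Dependence on the slope}

Take $\cZ=(\Z,<,+,0,1)$ in Theorem \ref{thm:main}. The definable subsets of $\N$
are then eventually periodic. So for every sentence $\varphi$ there is an $N$
such that the truth of $\varphi$ in $\cR_\alpha$ depends only on the sequence of
pairs $(\min(a_k,N),\,a_k\bmod N)$.

Moreover, a nonempty regular set contains an eventually periodic word: follow a
path to an accepting cycle, and fix one letter in each label. Thus a sentence
that fails in some $\cR_\alpha$ fails for a quadratic $\alpha$. The common theory
of the $\cR_\alpha$ with quadratic $\alpha\in\Irr$ therefore equals $\FO(\cK)$
and is decidable. This answers a question in \cite[Section 8.1]{HMOSSS}, although
the same reasoning can be applied to \cite[Theorem 6.1]{HMOSSS}.

\subsection{Size of the automata}

We have not tried to optimize the bound $4C$, and we make no claim that redundant
codes lead to a faster decision procedure. It would be interesting to compare the
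two approaches on the examples in \cite[Section 7]{HMOSSS}.

\end{document}
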